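\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
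\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\WSm}{\mathrm{WSm}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\sol}{\blacksquare}
\newcommand{\f}{\mathrm{f}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\ocal}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\Hom}}

\title{Solid motivic cohomology and algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute motivic cohomology in the category obtained by solidifying pro-étale motives with $\Z_\ell$-coefficients. Over a perfect field of finite $\ell$-cohomological dimension, it is represented by the effective cover of the $\ell$-adic cohomology spectrum. It follows that the $\ell$-adic realization of rational motives factors in two steps. The first is conservative and satisfies the analogue of the Tate conjecture for all higher Chow groups. The second inverts a single map $t$. On smooth projective varieties, the filtration defined by the powers of $t$ is the coniveau filtration, and in characteristic zero the cycles killed by $t$ are exactly the algebraically trivial ones. Over a finite field, the second step is fully faithful on geometric motives if and only if the conjectures of Tate, Beilinson and Parshin hold.
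\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Rigidity with \texorpdfstring{$\ell$}{l}-adic coefficients}

With torsion coefficients, an étale motive is the same thing as a complex of étale sheaves. This is the rigidity theorem \cite{SV96,Ayo14a,CD16}, and it is the source of the $\ell$-adic realization of motives. In \cite{RTW}, Ruimy, Tubach and Wolf look for a version of it in which the coefficients are the topological ring $\Z_\ell$. They build motives from the pro-étale topology and then solidify them. The outcome is a coefficient system
\[\ccal(X):=\D^{\A^1,\mathbb{G}_m}(\WSm_X,\Z_\ell)^\sol,\]
whose objects we call \emph{solidified motives}. It receives a functor $r$ from motivic spectra and a functor $\rho_\sharp$ from the category $\D(X)^\sol$ of solid $\Z_\ell$-sheaves.

Two Tate twists live in $\ccal(X)$: the motivic twist $\Z_\ell(1)$, and the sheaf $\Z_\ell\langle1\rangle=\lim_m\mu_{\ell^m}$. Kummer theory relates them by a map
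\[t\colon \Z_\ell(1)\to\Z_\ell\langle1\rangle.\]
The solid rigidity theorem of \cite{RTW} states that inverting $t$ turns $\ccal(X)$ into $\D(X)^\sol$. The $\ell$-adic realization therefore factors as
\[\DM(X,\Q)\xrightarrow{\ r\ }\ccal(X)\xrightarrow{\ \lambda\ }\ccal(X)[t^{-1}]\simeq\D(X)^\sol .\]
The category in the middle is left undetermined in \cite{RTW}, where $\lambda$ is expected to be an equivalence. In this paper we compute the morphisms in $\ccal(X)$ between objects that come from geometry, for $X$ a variety over a field. They turn out to remember all algebraic cycles, and the defect of rigidity is expressed by classical invariants.

\subsection*{Solid motivic cohomology}

Let $k$ be a field and let $V\in\D(k)^\sol$, for instance $V=\Z_\ell$ or $\Q_\ell$. The \emph{solid motivic cohomology} of a $k$-scheme $X$ is
\[\HH^i_\sol(X,V(n)):=\Hom_{\ccal(X)}(\un,\rho_\sharp V(n)[i]).\]
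The functor $\lambda$ maps it to the pro-étale cohomology $\HH^i(X,V\langle n\rangle)$. On smooth schemes, the latter is represented by a motivic spectrum $\bH_V\in\SH(k)$. Like every motivic spectrum, $\bH_V$ has a slice tower $\cdots\to\f_1\bH_V\to\f_0\bH_V\to\cdots\to\bH_V$ in the sense of Voevodsky \cite{Voe02}. Our main result is that solidified motives produce exactly this tower.

\begin{introthm}\label{A}\textup{(Theorem \ref{thm:main}, Corollaries \ref{cor:tower} and \ref{cor:modules})}
Let $k$ be a perfect field of finite $\ell$-cohomological dimension and let $V\in\D(k)^\sol$.
\begin{enumerate}
\item On smooth $k$-schemes, solid motivic cohomology with coefficients in $V$ is represented by $\f_0\bH_V$. Multiplication by $t$ gives the transition maps of the slice tower.
\item If $k$ is infinite and $X$ is smooth, then $\HH^*_\sol(X,V(n))$ is the cohomology of
\[\colim_{[m]\in\Delta^{\mathrm{op}}}\ \colim_{Z}\ \RG_Z(X\times\Delta^m,V\langle n\rangle),\]
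where $Z$ runs through the closed subsets of $X\times\Delta^m$ meeting all faces in codimension at least $n$.
\item If $g\colon X\to\Spec k$ is separated of finite type and $M,N\in\DM_\gm(X,\Q)$, then
\[\map_{\ccal(X)}(rM,rN)\simeq\map_{\DM(X,\Q)}(M,N\otimes g^*\f_0\bH_{\Q_\ell}).\]
\end{enumerate}
\end{introthm}

The third formula with $\bH_{\Q_\ell}$ in place of $\f_0\bH_{\Q_\ell}$ computes morphisms between $\ell$-adic realizations, see \cite{Cis25}. The second is Levine's homotopy coniveau complex \cite{Lev08} for $\ell$-adic cohomology.

\subsection*{Conservativity and Galois invariants}

Two central conjectures on the $\ell$-adic realization predict that it is conservative on geometric motives, and that Galois invariant classes come from cycles. For the functor $r$ both statements are true, in a stronger form than is possible for the $\ell$-adic realization.

\begin{introthm}\label{B}\textup{(Theorems \ref{thm:conservative} and \ref{thm:tate})}
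\begin{enumerate}
\item For every noetherian $\Z[1/\ell]$-scheme $X$ of finite dimension, $r\colon\DM(X,\Q)\to\ccal(X)$ is conservative. Over an algebraically closed field it is faithful.
\item Let $k_0$ be a finitely generated field with algebraic closure $k$ and Galois group $G$. For all $M,N\in\DM_\gm(k_0,\Q)$, we have
\[\Hom(M,N)\otimes\Q_\ell\xrightarrow{\ \sim\ }\Hom_{\ccal(k)}(rM_k,rN_k)^G.\]
In particular $\CH^n(X,2n-i)\otimes\Q_\ell\simeq\HH^i_\sol(X_k,\Q_\ell(n))^G$ for every smooth $k_0$-scheme $X$.
\end{enumerate}
\end{introthm}

\subsection*{Inverting \texorpdfstring{$t$}{t}}

Whatever the $\ell$-adic realization forgets or adds is thus due to the inversion of $t$. We describe this process on varieties. Over an algebraically closed field, trivializing $\Z_\ell\langle1\rangle$ makes $t$ an operator from $\HH^i_\sol(X,V(n))$ to $\HH^i_\sol(X,V(n-1))$.

\begin{introthm}\label{C}\textup{(Proposition \ref{prop:range}, Theorems \ref{thm:coniveau} and \ref{thm:equivalences})}
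Let $X$ be a smooth scheme of dimension $d$ over an algebraically closed field $k$.
\begin{enumerate}
\item The map $\HH^i_\sol(X,\Z_\ell(n))\to\HH^i(X,\Z_\ell\langle n\rangle)$ is bijective if $n\le0$ or $i>d+n$, and surjective if $i=d+n$.
\item If $X$ is projective, the image of this map with $\Q_\ell$-coefficients is the subspace of classes of coniveau at least $n$.
\item If $X$ is projective and $n\ge1$, then $\CH^n(X)_\Q$ embeds into $\HH^{2n}_\sol(X,\Q_\ell(n))$. A cycle is killed by $t^n$ if and only if it is homologically trivial. In characteristic zero, it is killed by $t$ if and only if it is algebraically trivial.
\end{enumerate}
\end{introthm}

Applied to $\HH^1$ of an elliptic curve, the second point shows that $\lambda$ is not an equivalence (Remark \ref{rem:notrigid}). One can still ask for rigidity on geometric motives over a finite field.

\begin{introprop}\textup{(Proposition \ref{prop:finite})}
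Let $k$ be a finite field. The functor $\lambda$ is fully faithful on the objects $rM$ with $M\in\DM_\gm(k,\Q)$ if and only if the conjectures of Tate (with semisimplicity at the eigenvalue $1$), Beilinson and Parshin hold for all smooth projective $k$-schemes.
\end{introprop}

We prove none of these conjectures for the $\ell$-adic realization itself. We also leave open the computation of solid motivic cohomology in mixed characteristic.

\subsection*{Valuation rings and the projection formula}

The proof of Theorem \ref{A} rests on a projection formula for the restriction $U$ from solid sheaves on weakly smooth schemes to presheaves on smooth schemes. For a smooth proper $Y$, the cone of $U(A)\otimes\Q[Y]\to U(A\otimes\Q[Y])$ is governed by the maps to $Y$ that are only defined étale-locally. Finitely many such maps become everywhere defined on a suitable alteration. The cone therefore vanishes on valuation rings with algebraically closed fraction field, and rational motives do not see it. This lets us transport the stabilization of solidified motives to $\DM(k,\Q)$, where the cancellation theorem is available.

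The use of alterations to turn correspondences into maps goes back to Suslin and Voevodsky \cite{SV96}. The closest earlier work is that of Kahn, who compares the tensor product of $\Z(n)$ and weight zero $\ell$-adic cohomology with $\ell$-adic cohomology in weight $n$ \cite{Kah98}. He also shows that over a finite field the Tate--Beilinson conjecture amounts to the effectivity of the $\ell$-adic cohomology spectrum \cite{Kah12}. Theorem \ref{A} says in essence that solidified motives compute his tensor product. Effectivity theorems for other spectra are proved by Bachmann and Fasel \cite{BF17} with a different method. For Theorem \ref{C} we use Bondarko's weight complexes \cite{Bon10,Bon11}; its last assertion is an analogue for the slice tower of the description of algebraic equivalence by Bloch and Ogus \cite{BO74}.

\subsection*{Notations and Conventions}

The prime $\ell$ is fixed and invertible on all schemes. Categories are $\infty$-categories, functors are derived and complexes are indexed cohomologically. We write $\map$ for mapping spectra and $[-,-]$ or $\Hom$ for their $\pi_0$. Smooth schemes over a field $k$ are separated and of finite type; they form the category $\Sm_k$. The category of rational étale motives is $\DM(X,\Q)$, and $\DM_\gm(X,\Q)$ consists of its compact objects. Cohomology of solid sheaves is pro-étale cohomology, and $\nu$ is the morphism from the pro-étale topos to the étale topos. We handle size issues with universes, as in \cite[Remark 1.1.3]{RTW}.

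\section{Presheaves and effective covers.}\label{sec:presheaves}

This section is about classical motives over a perfect field $k$. After some recollections in \S\ref{sec:recDM}, we show in \S\ref{sec:negligible} that a presheaf which vanishes on enough valuation rings has zero rational motive. We deduce a formula for effective covers that does not mention transfers.

\subsection{Recollections on motives over a field}\label{sec:recDM}

\begin{rec}
An object of $\SH(k)$ is \emph{$n$-effective} if it lies in the localizing subcategory generated by the $\Sigma^\infty X_+(n)$ with $X\in\Sm_k$. For $n=0$ we say \emph{effective}. We write $\f_nE\to E$ for the universal map from an $n$-effective object, so that $\f_n(E(n))=(\f_0E)(n)$. A map $E'\to E$ identifies $E'$ with the \emph{effective cover} $\f_0E$ if and only if $E'$ is effective and the map is inverted by $\map(\Sigma^\infty X_+,-)$ for all $X\in\Sm_k$.
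\end{rec}

Let $\pcal$ be the category of presheaves on $\Sm_k$ with values in $\D(\Q)$. Let $\Q[Y]\in\pcal$ be the free presheaf on $Y$, and let $\tau=\Q[\mathbb{P}^1]/\Q[\infty]$, a direct summand of $\Q[\mathbb{P}^1]$. The symmetric monoidal functor
\[\sigma\colon\pcal\to\DM(k,\Q),\qquad\sigma(\Q[Y])=M(Y),\]
has a right adjoint $\omega$, given by $(\omega E)(T)=\map(M(T),E)$.

\begin{rec}\label{rec:DM}
We use four descriptions of $\DM(k,\Q)$, see \cite[Theorems 16.1.2, 16.1.4, 16.2.13 and 16.2.18]{CD19}.
\begin{enumerate}
\item It is a direct factor of the category of rational objects of $\SH(k)$. We view it as a full subcategory of $\SH(k)$. The motive $M(Y)$ is a retract of $\Sigma^\infty Y_+\otimes\Q$, so $\sigma P$ is effective for all $P$.
\item It is obtained by inverting $\tau$ in the localization $\acal\subseteq\pcal$ of $\A^1$-invariant étale hypersheaves.
\item We have $\sigma=\sigma^{\mathrm{tr}}\gamma^*$, where $\gamma^*$ adds transfers. The functor $\sigma^{\mathrm{tr}}$ is the localization from complexes of presheaves with transfers to $\DM^\eff(k,\Q)$, followed by the functor $\DM^\eff(k,\Q)\to\DM(k,\Q)$. The latter is fully faithful by the cancellation theorem \cite{Voe10}.
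\item It embeds fully faithfully in the $\tau$-stabilization of the $\A^1$-localization of the derived category of h-sheaves of $\Q$-vector spaces on separated $k$-schemes of finite type.
\end{enumerate}
\end{rec}

\begin{rec}\label{rec:stab}
Let $\mathcal{D}$ be a stable presentably symmetric monoidal category. Let $\tau$ be a symmetric object such that $\iHom(\tau,-)$ preserves colimits. Then $\Sigma^\infty\colon\mathcal{D}\to\mathcal{D}[\tau^{-1}]$ preserves compact objects, and for $C$ compact we have
\[[\Sigma^\infty C,\Sigma^\infty A]=\colim_m\,[C\otimes\tau^m,A\otimes\tau^m],\]
see \cite[\S6.1]{Hoy17}. This applies to $\acal$, in which smooth schemes are compact generators.
\end{rec}

\subsection{Negligible presheaves}\label{sec:negligible}

Let $\ocal\supseteq k$ be a valuation ring with algebraically closed fraction field. A map from $\Spec\ocal$ lifts along any proper surjection: first lift the generic point, then use the valuative criterion. By de Jong's theorem \cite{dJ96}, every map from $\Spec\ocal$ to a separated $k$-scheme of finite type thus factors through a smooth connected one. It follows that for $P\in\pcal$ the colimit
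\[P(\ocal):=\colim_{\Spec\ocal\to T,\ T\in\Sm_k}P(T)\]
is filtered, and that it can be computed on connected schemes $T$.

\begin{defi}
A presheaf $P\in\pcal$ is \emph{negligible} if $P(\ocal)=0$ for all $\ocal$ as above.
\end{defi}

Negligible presheaves form a localizing subcategory of $\pcal$.

\begin{lem}\label{lem:criterion}
Let $P\in\pcal$. Assume that for every connected $T\in\Sm_k$, each cohomology class of $P(T)$ is killed by some proper surjection $T'\to T$ with $T'$ smooth. Then $P$ is negligible.
\end{lem}
\begin{proof}
A class of $P(\ocal)$ comes from some connected $T$, and $\Spec\ocal\to T$ lifts to $T'$.
\end{proof}

\begin{prop}\label{prop:negligible}
If $P$ is negligible, then $\sigma P=0$.
\end{prop}
\begin{proof}
Let $P_h$ be the complex of h-sheaves obtained from $P$ by left Kan extension and sheafification. By Recollection \ref{rec:DM}(4), it is enough to show that $P_h=0$. The rings $\ocal$ above define a conservative family of points of the h-topos \cite[Theorems 2.3 and 2.6]{GK15}. The stalk of $P_h$ at $\ocal$ is $P(\ocal)$: both expressions preserve colimits in $P$, and both send $\Q[Y]$ to $\Q[Y(\ocal)]$.
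\end{proof}

The next statement is a weak form of the comparison between effective motives with and without transfers, due to Ayoub \cite[Annexe B]{Ayo14b} and Vezzani \cite{Vez17}. We include a proof in our terms.

\begin{prop}\label{prop:cover}
For $E\in\DM(k,\Q)$, the counit $\sigma\omega E\to E$ is the effective cover of $E$.
\end{prop}
\begin{proof}
Let $\gamma_*$ be the functor that forgets transfers. It is conservative and preserves colimits. We claim that the unit $P\to\gamma_*\gamma^*P$ has negligible cone for every $P\in\pcal$. We may assume that $P=\Q[Y]$. On a connected $T$, the unit is then the inclusion of the span of the graphs into the space of finite correspondences from $T$ to $Y$.

Given a finite correspondence, choose a smooth alteration $T'\to T$ whose function field contains a normal closure of the function field of each of its components. The components of the pulled back correspondence are finite and birational over the normal scheme $T'$, so they are graphs. The claim follows from Lemma \ref{lem:criterion}. In particular, $\gamma_*\gamma^*$ preserves negligible presheaves.

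Let $F$ be the image of $E$ under the right adjoint of $\sigma^{\mathrm{tr}}$. Then $\omega E=\gamma_*F$, and $\sigma^{\mathrm{tr}}F=\f_0E$ by Recollection \ref{rec:DM}(3). We must show that $\sigma^{\mathrm{tr}}$ kills the cone $C$ of $\gamma^*\gamma_*F\to F$. By the claim and a triangle identity, $\gamma_*C$ is negligible. The bar resolution writes $C$ as a colimit of the objects $\gamma^*P_m$, where $P_m=(\gamma_*\gamma^*)^m\gamma_*C$ is negligible. Finally, $\sigma^{\mathrm{tr}}\gamma^*P_m=\sigma P_m=0$ by Proposition \ref{prop:negligible}.
\end{proof}

\section{Solidified motives over a field.}\label{sec:solid}

We now prove Theorem \ref{A}. The results of \cite{RTW} that we need are collected in \S\ref{sec:recsolid}. In \S\ref{sec:finiteness} we show that smooth schemes are compact in the solid setting. The projection formula is proved in \S\ref{sec:projection}, and the theorem is deduced from it in \S\ref{sec:comparison}.

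Throughout this section, $k$ is a perfect field of finite $\ell$-cohomological dimension.

\subsection{Recollections on solid sheaves and solidified motives}\label{sec:recsolid}

\begin{rec}\label{rec:sheaves}
Let $X$ be a qcqs scheme. The following facts are proved in \cite[\S\S1.2--1.3]{RTW}.
\begin{enumerate}
\item The subcategory $\D(X)^\sol\subseteq\D(X_\proet,\Z_\ell)$ is stable under limits, colimits and truncations. Pullbacks and pushforwards preserve solid complexes. A complex is solid as soon as its pullback along a surjection of qcqs schemes is solid.
\item Every solid sheaf is a filtered colimit of cofiltered limits of constructible $\ell$-power torsion étale sheaves. Cofiltered systems of such constructible sheaves have no higher limits.
\end{enumerate}
\end{rec}

\begin{rec}\label{rec:motives}
The following facts are proved in \cite[\S3]{RTW}.
\begin{enumerate}
\item The categories $\ccal(X)$ form a motivic coefficient system. The symmetric monoidal left adjoint $r\colon\SH(X)\to\ccal(X)$ factors through étale motives. It commutes with pullbacks and with $g_\sharp$ for $g$ smooth. By localization and ambidexterity, it also commutes with $p_*$ for $p$ projective of finite presentation (Theorem 3.1.3 and the proof of Theorem 3.3.10 there).
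\item The localization of $\ccal(X)$ at the maps $t\otimes M$ is a morphism of coefficient systems $\lambda\colon\ccal(X)\to\D(X)^\sol$, and $\lambda\rho_\sharp\simeq\mathrm{Id}$. The map $t$ is invertible modulo $\ell$ (Proposition 3.2.7, Theorem 3.3.7 and Proposition 3.3.9 there).
\item Let $\bcal=\D(\WSm_k,\Z_\ell)^\sol$. It is a symmetric monoidal localization of the derived category $\D(\WSm_k,\Z_\ell)$ of pro-étale $\Z_\ell$-sheaves on weakly smooth $k$-schemes. Let $\ccal^\eff\subseteq\bcal$ be the localization formed by the $\A^1$-invariant objects. Then $\ccal(k)$ is obtained from $\ccal^\eff$ by inverting the symmetric object $\Z_\ell(1)[2]$ (Remark 3.2.4 and the proof of Proposition 3.3.9 there).
\end{enumerate}
\end{rec}

We write $L\colon\bcal\to\ccal^\eff$ and $\Sigma^\infty\colon\bcal\to\ccal(k)$ for the canonical functors, and $r_*$, $\lambda_*$ for the right adjoints of $r$, $\lambda$.

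\begin{defi}
For $V\in\D(k)^\sol$, we set $\bS_V=r_*\rho_\sharp V$ and $\bH_V=r_*\lambda_*V$. The unit of the adjunction $(\lambda,\lambda_*)$ gives a map $\bS_V\to\bH_V$ in $\SH(k)$.
\end{defi}

For $X\in\Sm_k$, adjunction gives
\[[\Sigma^\infty X_+,\bS_V(n)[i]]=\HH^i_\sol(X,V(n)),\qquad[\Sigma^\infty X_+,\bH_V(n)[i]]=\HH^i(X,V\langle n\rangle).\]

\subsection{Restriction to small sites and finiteness}\label{sec:finiteness}

For $A\in\D(\WSm_k,\Z_\ell)$ and $T\in\Sm_k$, let $A_T$ be the restriction of $A$ to $T_\proet$. The functors $A\mapsto A_T$ preserve limits, colimits and tensor products. They are jointly conservative, because a weakly smooth scheme is locally weakly étale over an affine space \cite[Lemma 2.1.7]{RTW}.

\begin{lem}\label{lem:small}
An object $A\in\D(\WSm_k,\Z_\ell)$ lies in $\bcal$ if and only if $A_T$ is solid for every $T\in\Sm_k$. The subcategory $\bcal$ is stable under colimits and under $-\otimes_\Z\Z[Y]$ for $Y\in\Sm_k$.
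\end{lem}
\begin{proof}
Let $\mathcal{T}$ be a presentable condensed category. By the proof of \cite[Lemma 1.4.14]{RTW}, the tensor product $\mathcal{T}\otimes^{\mathrm{cond}}\underline{\mathrm{Solid}}_{\Z_\ell}$ consists of those right adjoint functors $\mathcal{T}^{\mathrm{op}}\to\underline{\mathrm{Mod}}_{\Z_\ell}$ whose values are solid. Solid objects are stable under limits, so this can be tested on generators.

Take for $\mathcal{T}$ the sheaves on $\WSm_k$. We find that $A\in\bcal$ if and only if, for every profinite set $S$ and every weakly smooth $W\to\Spec k\times S$, the complex $S'\mapsto A(W\times_SS')$ on $S$ is solid. By \cite[Lemma 2.1.7]{RTW}, it suffices to consider those $W$ that are weakly étale over $T\times S$ for some $T\in\Sm_k$. Now fix $T$ and take for $\mathcal{T}$ the sheaves on $T_\proet$. By \cite[Proposition 1.4.17]{RTW}, the condition on these $W$ says exactly that $A_T$ is solid. This proves the first assertion, and stability under colimits follows.

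Since $Y$ is finitely presented, $\Z[Y]_T$ is pulled back from the étale site \cite[Lemma 5.1.2]{BS15}. It remains to see that $K\otimes_\Z\nu^*F$ is solid for $K\in\D(T)^\sol$ and $F\in\D(T_\et,\Z)$. Taking colimits, we may assume that $F=j_\sharp\Z$ with $j$ étale, separated and of finite type. There is a finite type surjection onto $T$ over which $F$ is free of finite rank on each connected component. We conclude by Recollection \ref{rec:sheaves}(1).
\end{proof}

\begin{lem}\label{lem:cd}
Let $g\colon T'\to T$ be a morphism in $\Sm_k$. The functors $g_*\colon\D(T')^\sol\to\D(T)^\sol$ and $\RG(T,-)\colon\D(T)^\sol\to\D(\Z)$ preserve colimits.
\end{lem}
\begin{proof}
Both functors preserve limits, as well as filtered colimits of complexes with a common lower bound \cite[Lemma 5.3]{HRS}. It is enough to bound their cohomological amplitude on solid sheaves. Indeed, Postnikov towers converge and countable products are exact on the pro-étale site \cite[\S3]{BS15}. Given a bound, each cohomology object of the image of a complex $K$ therefore only depends on a fixed truncation $\tau^{\ge a}K$.

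By Recollection \ref{rec:sheaves}(2), we need only consider a cofiltered limit $F=\lim F_i$ of constructible torsion sheaves. The complexes $g_*F_i$ have constructible cohomology, in degrees at most $2\dim T'$. There are no higher limits, so the same bound holds for $g_*F=\lim g_*F_i$.

We are left with $\RG(\Spec k,-)$. Let $G$ be the Galois group of $k$ and let $c=\mathrm{cd}_\ell(G)$. The module $\Z_\ell$ has a resolution $P_\bullet$ of length $c$ by projective profinite $\Z_\ell[[G]]$-modules. The complex $\RG(k,F_i)$ is computed, functorially in $i$, by the continuous homomorphisms $\Hom_G(P_\bullet,F_i)$. Each $P_j$ is a retract of $\Z_\ell[[G\times S]]$ with $S$ extremally disconnected. The system $\Hom_G(P_j,F_i)$ is thus a retract of the system $C(S,F_i)$ of continuous functions. The latter has no higher limits, by Recollection \ref{rec:sheaves}(2) over a geometric point. Hence $\RG(k,F)$ lies in degrees at most $c$.
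\end{proof}

\begin{cor}\label{cor:compact}
For $Y\in\Sm_k$, the object $\Z_\ell[Y]$ is compact in $\bcal$, and its images in $\ccal^\eff$ and $\ccal(k)$ are compact. Recollection \ref{rec:stab} applies to $\ccal^\eff$, and $r_*\colon\ccal(k)\to\SH(k)$ preserves colimits.
\end{cor}
\begin{proof}
We have $\map(\Z_\ell[Y],A)=\RG(Y,A_Y)$ and $\iHom(\Z_\ell[Y],A)_T=p_*A_{T\times Y}$, where $p$ is the projection to $T$. By Lemmas \ref{lem:small} and \ref{lem:cd}, both preserve colimits in $A\in\bcal$. Taking $Y=\A^1$ shows that $\ccal^\eff$ is stable under colimits in $\bcal$. Taking $Y=\mathbb{P}^1$ gives the hypothesis of Recollection \ref{rec:stab}. The compactness assertions follow. The last assertion holds because $r$ sends a family of compact generators of $\SH(k)$ to compact objects.
\end{proof}

\subsection{The projection formula}\label{sec:projection}

Let $\bcal_\Q\subseteq\bcal$ consist of the objects on which $\ell$ is invertible. The symmetric monoidal left adjoint $u\colon\pcal\to\bcal_\Q$ with $u(\Q[Y])=\Q_\ell[Y]$ satisfies $r\sigma=\Sigma^\infty u$. Its right adjoint is given by
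\[(UA)(T)=\RG(T,A_T),\]
and it preserves colimits by Corollary \ref{cor:compact}. We abbreviate $A\otimes uP$ to $A\otimes P$. By Lemma \ref{lem:small}, the object $A\otimes\Q[Y]$ is the ordinary tensor product of sheaves: no solidification is needed.

\begin{prop}\label{prop:key}
Let $A\in\bcal_\Q$ and let $Y$ be a smooth proper $k$-scheme. The natural map
\[UA\otimes\Q[Y]\to U(A\otimes\Q[Y])\]
has negligible cone.
\end{prop}
\begin{proof}
Let $T\in\Sm_k$ be connected. On $T_\et$, the constant sheaf with value $Y(T)$ maps to the sheaf of morphisms to $Y$. This map is injective, since $T$ is integral and $Y$ is separated. Passing to free sheaves of $\Q$-vector spaces gives an exact sequence
\[0\to\Q[Y(T)]\to\Q[Y]|_{T_\et}\to F_T\to0.\]
By Lemma \ref{lem:cd}, we have $\RG(T,A_T)\otimes\Q[Y(T)]=\RG(T,A_T\otimes\Q[Y(T)])$. The value of the cone on $T$ is therefore $\RG(T,A_T\otimes\nu^*F_T)$. For a morphism $g\colon T'\to T$ of smooth connected schemes, the restriction map of the cone is induced by the maps $g^*A_T\to A_{T'}$ and $g^*F_T\to F_{T'}$.

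Fix a cohomology class $x$ of $\RG(T,A_T\otimes\nu^*F_T)$. Using Lemma \ref{lem:cd} again, it comes from $\RG(T,A_T\otimes\nu^*F')$ for a subsheaf $F'\subseteq F_T$ generated by finitely many morphisms
\[y_j\colon W_j\to Y,\]
where the $W_j$ are affine, connected and étale over $T$. By Lemma \ref{lem:criterion}, it suffices to find a proper surjection $g\colon T'\to T$, with $T'$ smooth and connected, such that $g^*F'\to F_{T'}$ is zero.

Choose a finite Galois extension $K$ of $k(T)$ into which every $k(W_j)$ embeds. Each $k(T)$-embedding $k(W_j)\to K$ determines, through $y_j$, a point of $Y(K)$. Call these points $z_1,\dots,z_N$. Let $T_K$ be the normalization of $T$ in $K$, and consider the closure in $T_K\times Y^N$ of the $K$-point $(z_1,\dots,z_N)$. It is proper and surjective over $T$, because $Y$ is proper. Let $T'$ be a smooth connected alteration of this closure. Then $k(T')\supseteq K$, and every $z_a$ extends to a morphism $T'\to Y$.

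Let $W'$ be a connected component of $W_j\times_TT'$. It is integral, and its function field is $k(T')$ because $K$ splits $k(W_j)$. The resulting embedding $k(W_j)\to k(T')$ lands in $K$. Hence $y_j|_{W'}$ agrees at the generic point with the restriction of some $z_a\colon T'\to Y$. The two maps then agree on all of $W'$. Thus $y_j$ becomes a section of the constant sheaf $Y(T')$, and it vanishes in $F_{T'}$. The $y_j$ generate $g^*F'$, so we are done.
\end{proof}

\begin{lem}\label{lem:A1}
For $A\in\bcal_\Q$, the functor $\sigma U$ inverts the map $A\to LA$.
\end{lem}
\begin{proof}
Let $J=\Q[\A^1]/\Q[0]$. The fiber of $A\to LA$ lies in the localizing subcategory generated by the $B\otimes J$ with $B\in\bcal_\Q$. As $\sigma U$ preserves colimits, it suffices to show that it kills these objects. Multiplication on $\A^1$ induces a map $J\otimes\Q[\A^1]\to J$, which is the identity at $1$ and zero at $0$. The composite
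\[U(B\otimes J)\otimes\Q[\A^1]\to U(B\otimes J\otimes\Q[\A^1])\to U(B\otimes J)\]
is then an $\A^1$-homotopy between the identity of $U(B\otimes J)$ and zero.
\end{proof}

\begin{thm}\label{thm:stable}
For $A\in\bcal_\Q$, the exchange map $\theta\colon\sigma UA\to r_*\Sigma^\infty A$ is an equivalence.
\end{thm}
\begin{proof}
The target is rational and étale-local, so $\theta$ is a map in $\DM(k,\Q)$. For $m\ge0$, let $A_m\in\acal$ be the localization of $UA\otimes\tau^m$, and let $B_m=UL(A\otimes\tau^m)$. The presheaf $B_m$ is an $\A^1$-invariant étale hypersheaf. Therefore the composite
\[UA\otimes\tau^m\to U(A\otimes\tau^m)\to B_m\]
factors through a map $a_m\colon A_m\to B_m$. The functor $\sigma$ inverts the first arrow by Propositions \ref{prop:key} and \ref{prop:negligible}, because $\tau^m$ is a retract of $\Q[(\mathbb{P}^1)^m]$. It inverts the second by Lemma \ref{lem:A1}. Hence $\sigma(a_m)$ is invertible.

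Consider a generator $C=M(X)\otimes\tau^{-n}[i]$ of $\DM(k,\Q)$. For $m\ge\max(n,0)$, put $C_m=\Q[X]\otimes\tau^{m-n}[i]$. We have maps
\[[C_m,A_m]\xrightarrow{\ a_m\ }[C_m,B_m]\xrightarrow{\ b_m\ }[C,\sigma UA]\xrightarrow{\ \theta\ }[rC,\Sigma^\infty A].\]
Here $b_m$ applies $\sigma$, composes with $\sigma(a_m)^{-1}$ and cancels $\tau^m$. These maps are compatible with the transition from $m$ to $m+1$ given by tensoring with $\tau$. Let $a$ and $b$ be the colimits of the $a_m$ and of the $b_m$.

The composite $b_ma_m$ is the stabilization map for $\acal$. Thus $ba$ is bijective by Recollection \ref{rec:stab}. Next, we have $[C_m,B_m]=[uC_m,L(A\otimes\tau^m)]$. The counit $r\sigma B_m\to\Sigma^\infty A\otimes\tau^m$, precomposed with $r\sigma(a_m)$, is the counit $r\sigma UA\to\Sigma^\infty A$ tensored with $\tau^m$. It follows that $\theta b_m$ is the stabilization map for $\ccal^\eff$, so $\theta b$ is bijective by Corollary \ref{cor:compact}. Hence $b$ is both surjective and injective, and $\theta$ is bijective.
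\end{proof}

\subsection{The comparison theorem}\label{sec:comparison}

\begin{thm}\label{thm:main}
Let $k$ be a perfect field of finite $\ell$-cohomological dimension.
\begin{enumerate}
\item For every $A\in\bcal$, the motivic spectrum $r_*\Sigma^\infty A$ is effective.
\item For every $V\in\D(k)^\sol$, the map $\bS_V\to\bH_V$ is the effective cover of $\bH_V$.
\end{enumerate}
\end{thm}
\begin{proof}
We begin with the first point. The functor $r_*\Sigma^\infty$ preserves colimits, and $A$ lies in the localizing subcategory generated by $A[1/\ell]$ and $A/\ell$. The case of $A[1/\ell]$ is Theorem \ref{thm:stable}.

As $r$ factors through étale motives, $r_*\Sigma^\infty(A/\ell)$ is a module over the spectrum $\HH_\et\F_\ell$ of étale cohomology with $\F_\ell$-coefficients. The Beilinson--Lichtenbaum theorem \cite{Voe11} states that motivic and étale cohomology of smooth schemes with coefficients in $\F_\ell(m)$ agree in degrees at most $m$. Hence $\HH_\et\F_\ell$ is the colimit of the twists $\HH\F_\ell(j(\ell-1))$ of the motivic cohomology spectrum, along multiplication by a generator of $\HH^0(k,\F_\ell(\ell-1))=\F_\ell$. It is therefore $n$-effective for every $n$. The same is then true of its tensor product with any object of $\SH(k)$, as one checks on generators. A module is a retract of such a tensor product, so it is effective.

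We turn to the second point. The first point shows that $\bS_V$ is effective. It remains to prove that
\[\map(\Sigma^\infty T_+,\bS_V)\to\RG(T,V)\]
is an equivalence for $T\in\Sm_k$. Both sides preserve colimits in $V$, so we may treat $V/\ell$ and $V[1/\ell]$ separately. The prime $\ell$ acts invertibly on the cone of $t$. Hence $\rho_\sharp(V/\ell)$ is local for the maps $t\otimes M$, and $\bS_{V/\ell}=\bH_{V/\ell}$.

Assume now that $\ell$ is invertible on $V$. Let $A\in\bcal_\Q$ be the pullback of $V$, so that $A_T=V|_T$ and $\Sigma^\infty A=\rho_\sharp V$. On $T\in\Sm_k$, the composite
\[UA\to\omega\bS_V\to\omega\bH_V\]
is the endomorphism of $\map_{\D(T)^\sol}(\Z_\ell,V|_T)$ induced by $\lambda\rho_\sharp\simeq\mathrm{Id}$. It is thus an equivalence. Under this equivalence, the composite
\[\sigma UA\xrightarrow{\ \theta\ }\bS_V\to\bH_V\]
becomes the counit $\sigma\omega\bH_V\to\bH_V$. The counit is the effective cover by Proposition \ref{prop:cover}, and $\theta$ is invertible by Theorem \ref{thm:stable}.
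\end{proof}

\begin{cor}\label{cor:tower}
For all $n\in\Z$ we have $\bS_{V\langle-n\rangle}(n)\simeq\f_n\bH_V$, and $t$ induces the canonical map $\f_{n+1}\bH_V\to\f_n\bH_V$. If $k$ is infinite, the formula of Theorem \ref{A}(2) holds, and the map to $\RG(X,V\langle n\rangle)$ forgets supports.
\end{cor}
\begin{proof}
Since $\lambda$ inverts $t$, we have $\bH_{V\langle-n\rangle}(n)\simeq\bH_V$. The first formula is then Theorem \ref{thm:main}, twisted by $n$. The map induced by $t$ lies over $\bH_V$, so it is the canonical one by the universal property of $\f_n$.

Let $k$ be infinite and perfect, let $E\in\SH(k)$ and let $X\in\Sm_k$. Levine's theorem \cite[Theorem 9.0.3]{Lev08} identifies $\map(\Sigma^\infty X_+,\f_nE)$ with the realization of $m\mapsto\colim_ZE_Z(X\times\Delta^m)$, compatibly with the maps to $E(X)$. Here $E_Z$ is cohomology with supports in $Z$, and $Z$ meets all faces in codimension at least $n$. We apply this to $E=\bH_V(n)$.
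\end{proof}

From now on we write $\bS=\bS_{\Q_\ell}$ and $\bH=\bH_{\Q_\ell}$. We have shown that
\begin{equation}\label{eq:S}
\bS\simeq\f_0\bH\simeq\sigma(h),\qquad\text{where } h(T)=\RG(T,\Q_\ell).
\end{equation}
The next argument is the one used for Betti and $\ell$-adic cohomology in \cite[Theorem 17.1.5]{CD19} and \cite{Cis25}.

\begin{cor}\label{cor:modules}
Let $g\colon X\to\Spec k$ be separated of finite type. For $N\in\DM_\gm(X,\Q)$, the natural map $N\otimes g^*\bS\to r_*rN$ is an equivalence. For $X=\Spec k$, this holds for all $N\in\DM(k,\Q)$.
\end{cor}
\begin{proof}
Suppose first that $X$ is smooth and $N=\Q(n)$. The functor $r$ commutes with $g_\sharp$, so $r_*$ commutes with $g^*$, and the claim follows.

In general, $\DM_\gm(X,\Q)$ is generated as a thick subcategory by the $p_*\Q(n)$, with $p\colon Y\to X$ projective and $Y$ smooth over $k$ \cite[Corollary 4.4.3]{CD19}. Both $r$ and $r_*$ commute with $p_*$. By the projection formula for $p_*$, the map for $p_*\Q(n)$ is the image under $p_*$ of the map for $\Q(n)$ on $Y$, so it is invertible. The last assertion follows from Corollary \ref{cor:compact}.
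\end{proof}

\section{Algebraic cycles.}\label{sec:cycles}

This section draws the consequences of \eqref{eq:S}. In \S\ref{sec:galois} we isolate the part of weight zero of $h$, which gives Theorem \ref{B}. In \S\ref{sec:coniveau} we study the slice tower of $\bH$ and prove Theorem \ref{C}. Finite fields are treated in \S\ref{sec:finite}.

\subsection{Conservativity and Galois invariants}\label{sec:galois}

Let $G$ be an abstract group. Say that a $\Q_\ell[G]$-module is \emph{admissible} if the trivial representation $\Q_\ell$ is not a subquotient of it. Admissible modules are stable under subquotients, extensions and direct sums.

\begin{rec}\label{rec:weights}
Let $k_0$ be a finitely generated field or the perfection of one. Let $k\supseteq k_0$ be algebraically closed and let $G=\mathrm{Aut}(k/k_0)$. For $T\in\Sm_{k_0}$, the representation $\HH^j(T_k,\Q_\ell)$ is mixed of weights at least $j$ \cite[Corollaire 3.3.5]{Del80}. It is therefore admissible for $j\ge1$.
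\end{rec}

\begin{rec}\label{rec:pi}
Rational motives are invariant under purely inseparable field extensions. Let $k_0$ be perfect and let $\pi\colon\Spec\overline{k}_0\to\Spec k_0$. Then $\pi_*$ preserves colimits and satisfies the projection formula. The motive $\pi_*\Q$ is the ind-Artin motive of locally constant functions on the Galois group. It is effective and has $\Q$ as a retract, so $\pi^*$ is conservative. Moreover $\pi_*$ preserves effective motives, since the motive of a smooth $\overline{k}_0$-scheme is a retract of some $\pi^*M(T)$.
\end{rec}

\begin{thm}\label{thm:conservative}
If $k$ is algebraically closed, the unit $\Q\to\bS$ has a retraction, and $r\colon\DM(k,\Q)\to\ccal(k)$ is faithful. If $X$ is noetherian of finite dimension, then $r\colon\DM(X,\Q)\to\ccal(X)$ is conservative.
\end{thm}
\begin{proof}
Let $\kappa\colon\pcal\to\D(\Q)$ be the colimit preserving functor with $\kappa(\Q[T])=\Q[\pi_0T]$. Its right adjoint sends $W$ to the presheaf $\underline{W}\colon T\mapsto W^{\pi_0T}$. Let $e\colon\Q[\Spec k]\to h$ be the unit. We claim that $\kappa(e)\ne0$.

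Suppose otherwise. Write $h$ as a filtered colimit of bounded complexes of finite sums of representable presheaves. Then $e$ factors through a map $a\colon\Q[\Spec k]\to C$ to such a complex, with $\kappa(a)=0$. The pair $(C,a)$ is defined over a finitely generated subfield $k_0$, so $G=\mathrm{Aut}(k/k_0)$ acts on the exact sequence
\[[C,\underline{\Q_\ell}]\to[C,h]\to[C,\tau^{\ge1}h].\]
The last term is admissible by Recollection \ref{rec:weights}. The map $a^*\colon[C,h]\to\Q_\ell$ is equivariant. It is nonzero because $e$ factors through $a$, and it kills the image of $[C,\underline{\Q_\ell}]$ because $\kappa(a)=0$. This makes $\Q_\ell$ a subquotient of the last term, a contradiction.

The map $\kappa(e)\colon\Q\to\kappa(h)$ therefore has a retraction. By adjunction, we get a map $h\to\underline{\Q}$ whose composite with $e$ is the canonical map $\Q[\Spec k]\to\underline{\Q}$. The latter is an equivalence on connected schemes, so $\sigma$ inverts it. By \eqref{eq:S}, we obtain a retraction of $\Q\to\bS$. By Corollary \ref{cor:modules}, the unit $N\to r_*rN$ then has a retraction for every $N$, which proves faithfulness.

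Finally, let $N\in\DM(X,\Q)$ satisfy $rN=0$. Since $r$ commutes with pullbacks, $N$ vanishes at every geometric point of $X$. It then vanishes at every point by Recollection \ref{rec:pi}. Pullbacks to points are jointly conservative \cite[Proposition 4.3.17]{CD19}, so $N=0$.
\end{proof}

\begin{thm}\label{thm:tate}
Let $k_0$ be a finitely generated field with algebraic closure $k$, and let $G=\mathrm{Aut}(k/k_0)$. For $M,N\in\DM_\gm(k_0,\Q)$, the functor $r$ induces an isomorphism
\[\Hom(M,N)\otimes\Q_\ell\to\Hom_{\ccal(k)}(rM_k,rN_k)^G.\]
\end{thm}
\begin{proof}
We may replace $k_0$ with its perfection, and we use the notation of \S\ref{sec:presheaves} over $k_0$. Let $E=\pi_*\bS$. The group $G$ acts on $E$ by functoriality of $\ccal(-)$. Corollary \ref{cor:modules} gives an equivariant equivalence
\[\map_{\ccal(k)}(rM_k,rN_k)\simeq\map(M,N\otimes E).\]
By Theorem \ref{thm:main} and Recollection \ref{rec:pi}, the motive $E$ is effective, and $P=\omega E$ is the presheaf $T\mapsto\RG(T_k,\Q_\ell)$ with its usual Galois action. Proposition \ref{prop:cover} shows that the counit $\sigma P\to E$ is an equivariant equivalence.

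Put $\Phi(Q)=\map(M,N\otimes\sigma Q)$ for $Q\in\pcal$. This functor preserves colimits, because $M$ is compact. Hence $\Phi(Q)$ is naturally the realization of the simplicial object
\[m\mapsto\bigoplus_{T_0\to\dots\to T_m}Q(T_m)\otimes_\Q\Phi(\Q[T_0]).\]
In particular, suppose that $Q$ is a presheaf of complexes of $\Q_\ell[G]$-modules with admissible cohomology. Then $\Phi(Q)$ also has admissible cohomology.

Let $Q$ be the cone of $\underline{\Q_\ell}\to P$, where $\underline{\Q_\ell}(T)=\Q_\ell^{\pi_0T}$ carries the trivial action. The group $\HH^0(Q(T))$ is the quotient of a finite permutation representation by its invariants, so it is admissible. The other cohomology groups are admissible by Recollection \ref{rec:weights}. We obtain an exact sequence
\[\HH^{-1}\Phi(Q)\to\Hom(M,N)\otimes\Q_\ell\to\Hom_{\ccal(k)}(rM_k,rN_k)\to\HH^0\Phi(Q)\]
whose outer terms are admissible. The group $G$ acts trivially on the second term, so the first map is zero. The last term has no nonzero invariants, and the theorem follows.
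\end{proof}

\subsection{Coniveau and equivalence relations on cycles}\label{sec:coniveau}

In this subsection $k$ is algebraically closed, and we fix a trivialization of $\Z_\ell\langle1\rangle$. By Corollary \ref{cor:tower}, we have
\[\HH^i_\sol(X,\Q_\ell(n))=[M(X),\f_n\bH[i]]\]
for $X\in\Sm_k$, and $t$ acts through $\f_n\bH\to\f_{n-1}\bH$.

\begin{prop}\label{prop:range}
Let $X$ be smooth of dimension $d$. The map $\HH^i_\sol(X,\Z_\ell(n))\to\HH^i(X,\Z_\ell)$ is bijective if $n\le0$ or $i>d+n$, and surjective if $i=d+n$.
\end{prop}
\begin{proof}
We may assume that $X$ is connected. The map $\bS_{\Z_\ell}\to\bH_{\Z_\ell}$ is invertible modulo $\ell$, so its cone is the rational motive $\bH/\bS$. Let $Q_n(X)=\map(M(X),(\bH/\bS)(n))$. This complex vanishes for $n\le0$ by Theorem \ref{thm:main}. We must show that it lies in degrees at most $d+n-1$ for $n\ge1$.

Suppose that $X$ is affine. By Corollary \ref{cor:tower}, $Q_n(X)$ is the realization of
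\[m\mapsto\colim_Z\RG((X\times\Delta^m)\setminus Z,\Q_\ell).\]
Given $Z$, prime avoidance provides functions $g_1,\dots,g_n$ in the ideal of $Z$ such that, for each $j\le n$, the zero locus of $g_1,\dots,g_j$ meets all faces in codimension at least $j$. We may therefore restrict to those $Z$ that are cut out by $n$ equations. Their complements are unions of $n$ affine open subsets of dimension $d+m$. By Artin vanishing and Mayer--Vietoris, the $m$-th term lies in degrees at most $d+m+n-1$. It contributes to the realization with a shift by $m$, which gives the bound.

In general, stratify $X$ by smooth connected affine subschemes. The Gysin triangles express $Q_n(X)$ as an iterated extension of the complexes $Q_{n-c}(Y)[-2c]$, where $Y$ is a stratum of codimension $c$. Each of them lies in degrees at most $(d-c)+(n-c)-1+2c=d+n-1$.
\end{proof}

We write $\LL=\Q(1)[2]$, and $\HH^i(N)=[N,\bH[i]]$ for a geometric motive $N$.

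\begin{rec}\label{rec:complex}
There is an exact \emph{weight complex} functor $w$ from $\DM_\gm(k,\Q)$ to the bounded homotopy category of Chow motives \cite{Bon10}, \cite[\S3.2]{Bon11}. It sends a Chow motive to itself, placed in degree $0$. It sends an $n$-effective motive to a complex of retracts of motives $M(Y)\otimes\LL^n$, with $Y$ smooth and projective.

The groups $\HH^i(N)$ carry a weight filtration, for which all morphisms of motives are strict. Write $w(N)=(\cdots\to P_1\to P_0\to P_{-1}\to\cdots)$. By purity, the weight spectral sequence degenerates at $E_2$, and gives an isomorphism, natural in $N$,
\[\mathrm{gr}^W_i\HH^i(N)\simeq\frac{\ker(\HH^i(P_0)\to\HH^i(P_1))}{\mathrm{im}(\HH^i(P_{-1})\to\HH^i(P_0))}.\]
\end{rec}

Recall that a class in $\HH^i(X,\Q_\ell)$ has \emph{coniveau at least $n$} if it vanishes outside a closed subset of codimension at least $n$.

\begin{thm}\label{thm:coniveau}
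Let $X$ be smooth and projective. The image of $\HH^i_\sol(X,\Q_\ell(n))$ in $\HH^i(X,\Q_\ell)$ is the subspace of classes of coniveau at least $n$.
\end{thm}
\begin{proof}
We may assume that $X$ is connected and $n\ge1$. A class $\alpha\colon M(X)\to\bH[i]$ lies in the image if and only if it factors through an $n$-effective motive. As $M(X)$ is compact, this motive can be chosen geometric.

Suppose that $\alpha$ vanishes outside a closed subset $Z$ of codimension at least $n$. Then $\alpha$ factors through $M(X)/M(X\setminus Z)$. This motive is $n$-effective, by the Gysin triangles of a smooth stratification of $Z$.

Conversely, suppose that $\alpha$ factors through $g\colon M(X)\to N$, with $N$ geometric and $n$-effective. The group $\HH^i(X,\Q_\ell)$ is pure of weight $i$. By strictness, $\alpha$ lies in the image of $\mathrm{gr}^W_i\HH^i(N)$. By Recollection \ref{rec:complex}, it is then in the image of $\Gamma^*$ for some morphism $\Gamma\colon M(X)\to M(Y)\otimes\LL^n$, with $Y$ smooth and projective. Such a morphism is a cycle of dimension $\dim X-n$ on $X\times Y$. The class $\alpha$ vanishes outside the projection of its support to $X$, which has codimension at least $n$.
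\end{proof}

\begin{rem}\label{rem:notrigid}
On an elliptic curve, $\HH^1$ is nonzero but contains no nonzero class of coniveau at least $1$. Hence $t$ is not invertible in $\ccal(k)$. Pulling back to a geometric point, we see that $t$ is not invertible in $\ccal(X)$ for any nonempty $X$. Thus $\lambda$, and with it $\rho_\sharp$, is not an equivalence, and the localization made in \cite{RTW} cannot be avoided.
\end{rem}

For $z\in\CH^n(X)_\Q=[M(X),\LL^n]$, let $[z]\in\HH^{2n}_\sol(X,\Q_\ell(n))$ be the image of $z$ under $r$.

\begin{thm}\label{thm:equivalences}
Let $X$ be smooth and projective, let $n\ge1$ and let $z\in\CH^n(X)_\Q$.
\begin{enumerate}
\item We have $[z]=0$ if and only if $z=0$.
\item We have $t^n[z]=0$ if and only if $z$ is homologically trivial.
\item If $z$ is algebraically trivial, then $t[z]=0$. The converse holds in characteristic zero.
\end{enumerate}
\end{thm}
\begin{proof}
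The first point is Theorem \ref{thm:conservative}. For the second, $t^n[z]$ is the cycle class of $z$ in $\HH^{2n}_\sol(X,\Q_\ell(0))=\HH^{2n}(X,\Q_\ell)$.

For the third, let $e\colon\LL^n\to\f_{n-1}\bH[2n]$ be the lift of the generator of $\HH^{2n}(\LL^n)$, so that $t[z]=e\circ z$. An algebraically trivial cycle is a sum of composites
\[M(X)\to M(C)\otimes\LL^{n-1}\xrightarrow{\ D\ }\LL^n,\]
where $D$ is a divisor of degree zero on a smooth projective connected curve $C$. The map $e\circ D$ becomes zero in $\bH[2n]$. Its source is $(n-1)$-effective, so it is already zero. Hence $t[z]=0$.

Conversely, assume that $e\circ z=0$ and that $k$ has characteristic zero. Write $\f_{n-1}\bH[2n]$ as a filtered colimit of geometric $(n-1)$-effective motives. Then $e$ factors through a map $c\colon\LL^n\to N$ to such a motive, with $c\circ z=0$. The map $c^*\colon\HH^{2n}(N)\to\HH^{2n}(\LL^n)$ is nonzero.

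Write $w(N)=P_\bullet\otimes\LL^{n-1}$, where the $P_j$ are effective Chow motives. Let $\partial\colon P_1\to P_0$ be the differential, and let $c_0\colon\LL\to P_0$ represent $w(c)$. We use the same letters for the twists of these maps by $\LL^{n-1}$. Since $w(c\circ z)=0$, there is a map $\Gamma\colon M(X)\to P_1\otimes\LL^{n-1}$ with
\[c_0\circ z=\partial\circ\Gamma.\]
By strictness and Recollection \ref{rec:complex}, there is a class $\eta\in\HH^2(P_0)$ with $\partial^*\eta=0$ and $c_0^*\eta\ne0$. The one-cycle $c_0$ is therefore not homologically equivalent to any element of $\partial\circ[\LL,P_1]$.

In characteristic zero, homological and numerical equivalence agree for one-cycles \cite{Lie68}. Modulo numerical equivalence, $[\LL,P_0]$ and $[P_0,\LL]$ are dual vector spaces of finite dimension. We can thus find a divisor $D\colon P_0\to\LL$ such that $D\circ c_0=\mathrm{Id}$ and $D\circ\partial$ is numerically trivial. By Matsusaka's theorem, a numerically trivial divisor with rational coefficients is algebraically trivial. Hence so is $z=(D\circ\partial)\circ\Gamma$.
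\end{proof}

\subsection{Finite fields}\label{sec:finite}

Over a finite field, the presheaf $h$ was computed by Kahn \cite{Kah98}. Together with \eqref{eq:S}, his computation shows that rational solid motivic cohomology has the same groups as Weil-étale motivic cohomology \cite{Gei04} tensored with $\Q_\ell$. The criterion below is then his reformulation of the Tate conjecture, read in $\ccal(k)$.

\begin{prop}\label{prop:finite}
Let $k$ be a finite field with Galois group $G$. For $X\in\Sm_k$, we have
\[\HH^i_\sol(X,\Q_\ell(n))\simeq\bigl(\HH^i_{\mathcal M}(X,\Q(n))\oplus\HH^{i-1}_{\mathcal M}(X,\Q(n))\bigr)\otimes\Q_\ell,\]
where $\HH_{\mathcal M}$ denotes motivic cohomology. The functor $\lambda$ is fully faithful on the objects $rM$ with $M\in\DM_\gm(k,\Q)$ if and only if the following conditions hold for all smooth projective $X$ and all $n$, with $W=\HH^{2n}(X_{\overline k},\Q_\ell\langle n\rangle)$:
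\begin{enumerate}
\item The cycle class map $\CH^n(X)\otimes\Q_\ell\to W^G$ is bijective.
\item The natural map $W^G\to W_G$ is bijective.
\item We have $\HH^i_{\mathcal M}(X,\Q(n))=0$ for $i\ne2n$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $\RG(k,\Q_\ell)=\Q_\ell\oplus\Q_\ell\cdot\varepsilon$, with $\varepsilon$ in degree $1$. Let $T$ be smooth and connected. Frobenius does not have the eigenvalue $1$ on $\HH^j(T_{\overline k},\Q_\ell)$ for $j\ge1$, by Recollection \ref{rec:weights}, nor on $\HH^0(T_{\overline k},\Q_\ell)/\Q_\ell$. Hence $\RG(k,\Q_\ell)\to h(T)$ is an equivalence. By \eqref{eq:S}, $\bS$ is the constant motive with value $\RG(k,\Q_\ell)$. This gives the formula, and shows that the map to $\ell$-adic cohomology is $(x,y)\mapsto\mathrm{cl}(x)+\varepsilon\cdot\mathrm{cl}(y)$.

The category $\DM_\gm(k,\Q)$ is rigid, and it is generated by twists of motives of smooth projective schemes. Full faithfulness is therefore equivalent to the bijectivity of the above map for all smooth projective $X$ and all $i,n$. By purity and the Hochschild--Serre spectral sequence, $\HH^i(X,\Q_\ell\langle n\rangle)$ is $W^G$ for $i=2n$, is $W_G$ for $i=2n+1$, and vanishes otherwise. Multiplication by $\varepsilon$ is the map $W^G\to W_G$, up to a nonzero scalar. Moreover, motivic cohomology vanishes in degrees $i>2n$.

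Bijectivity in degrees $i<2n$ is thus condition 3. Granting it, bijectivity in degree $2n$ is condition 1, and then bijectivity in degree $2n+1$ is condition 2. In higher degrees both sides vanish.
\end{proof}

\begin{rem}
By Theorem \ref{thm:main}, these conditions hold if and only if $\bH$ is effective, in agreement with \cite[Theorem 1]{Kah12}. The preprint \cite{Sun26} announces this effectivity over finite fields. We do not use that claim. Remark \ref{rem:notrigid} shows that $\bH$ is never effective over an algebraically closed field, so any proof must use the finiteness of the field in an essential way.
\end{rem}

\end{document}
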